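\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Exotic relations for the elliptic dilogarithm and the Bloch--Grayson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Bloch and Grayson on linear relations between values of the elliptic dilogarithm at rational torsion points. More generally, for every elliptic curve over $\Q$, the combinations of these values which satisfy the integrality condition span a $\Q$-vector space of dimension at most one, as Beilinson's conjecture predicts.
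\end{abstract}

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, and write $E(\C)=\C^*/q^{\Z}$ with $q$ real and $0<|q|<1$. Bloch's elliptic dilogarithm is the odd function
\[
D^E(z)=\sum_{n=-\infty}^{\infty}D(q^nz),\qquad
D(z)=\operatorname{Im}\operatorname{Li}_2(z)+\log|z|\arg(1-z).
\]
Its values at torsion points are two-dimensional lattice sums, and they are the regulators of elements of $K_2(E)$ \cite{Bl}. In 1986 Bloch and Grayson compared these values with $L(E,2)$ by computer \cite{BG}. On certain curves they found unexplained linear relations, which they called \emph{exotic}. The simplest is
\begin{equation}\label{eq:11}
3D^E(P)=2D^E(2P),
\end{equation}
where $P=(0,0)$ is a point of order $5$ on the curve $y^2-y=x^3-x^2$ of conductor $11$. They proposed the following rule for the existence of such relations (see also \cite[Conjecture 1]{To}). Throughout the paper, $\Sigma$ is the number of fibres of type $I_\nu$ with $\nu\ge3$ in the N\'eron model of $E$.

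\begin{conjecture}[Bloch--Grayson]\label{conj}
If $E(\Q)_{\rm tors}$ is cyclic of order $d>2$ with generator $P$, then there are at least $\lfloor\frac{d-1}{2}\rfloor-\Sigma-1$ linearly independent relations
\[
\sum_{r=1}^{\lfloor (d-1)/2\rfloor}a_rD^E(rP)=0,\qquad a_r\in\Z.
\]
\end{conjecture}

Several individual relations are known. Bertin proved \eqref{eq:11} in \cite{Be}. Touafek treated two curves of conductor $20$ with the help of a $2$-isogeny \cite{To}, and Mellit treated conductor $14$ by a method based on parallel lines \cite{Me}. These curves have $d=5$ or $d=6$. Closely related identities between Mahler measures, for conductors $24$ and $15$, are due to Lal\'in and Rogers \cite{LR} and to Lal\'in \cite{La}. To our knowledge, the conjecture has remained open. We will prove it in a stronger form, which applies to every torsion group.

\begin{definition}\label{def:int}
Put $G=E(\Q)_{\rm tors}$. Let $V$ be the quotient of $\Q[G]$ by the span of the elements $(x)+(-x)$, and let
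\[
g=\dim V=\tfrac12\left(|G|-|G[2]|\right).
\]
If $E$ has split multiplicative reduction at $p$, fix an embedding $\Qb\subset\Qb_p$ and a Tate parametrization $E(\Qb_p)=\Qb_p^{\,*}/q_p^{\Z}$. Define
\[
c_p(u)=\frac{v_p(u)}{v_p(q_p)}\in\R/\Z,\qquad \beta_p=B_3\circ c_p,
\]
where $B_k$ is the $k$-th periodic Bernoulli function. An element $\xi\in V$ is \emph{integral} if $\beta_p(\xi)=0$ for all such $p$. The integral elements form a subspace $V^{\rm int}$.
\end{definition}

Here and below, functions on $E$ are extended linearly to divisors. The condition in Definition \ref{def:int} is the criterion for the associated element of $K_2(E)\otimes\Q$ to extend to a regular model over $\Z$ \cite{BG,SS}. According to Beilinson's conjecture, the elements which extend form a space of dimension one. Our main result confirms the resulting prediction for $D^E$.

\begin{theorem}\label{thm:main}
For every elliptic curve $E$ over $\Q$, the $\Q$-vector space $D^E(V^{\rm int})\subset\R$ has dimension at most one.
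\end{theorem}

\begin{corollary}\label{cor:BG}
The kernel of $D^E:V\to\R$ has dimension at least $g-\Sigma-1$. In particular, Conjecture \ref{conj} is true.
\end{corollary}

All of the relations will be explicit. For example, on the curve $y^2=x^3+46x^2+81x$ of conductor $21$, the point $P=(-3,12)$ has order $8$, and
\begin{equation}\label{eq:21}
21D^E(P)=4D^E(2P)+23D^E(3P).
\end{equation}

The proof has two parts. In Sections \ref{sec:bern} and \ref{sec:red} we show that $\dim V^{\rm int}\le1$ unless $E$ is one of the $23$ curves listed in Section \ref{sec:sum}. In Sections \ref{sec:lines} and \ref{sec:quad} we prove enough relations on each of these curves. Eighteen of them yield to Mellit's parallel lines and to $2$-isogenies. The other five require points over quadratic fields. For instance, \eqref{eq:21} follows from three Steinberg relations in which the terms involving an auxiliary pair of points over $\Q(\sqrt{13})$ cancel.

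\section{Summary of the exotic relations}\label{sec:sum}

We will use only two properties of $D^E$. Define a bilinear operation on divisors by $(a)\diamond(b)=(a-b)$.

\begin{definition}
An odd function $\Phi:E(\Qb)\to\R$ is \emph{admissible} if
\begin{align}
\Phi\big(\dv f\diamond\dv(1-f)\big)&=0&&\text{for all nonconstant }f\in\Qb(E),\label{eq:St}\\
2\sum_{T\in E[2]}\Phi(x+T)&=\Phi(2x)&&\text{for all }x\in E(\Qb).\label{eq:dup}
\end{align}
Let $W\subset V$ be the subspace on which every admissible function vanishes.
\end{definition}

The function $D^E$ is admissible. Indeed, the Steinberg relation \eqref{eq:St} is a theorem of Bloch \cite{Bl}, and \eqref{eq:dup} follows from $D(z^2)=2D(z)+2D(-z)$.

By Mazur's theorem \cite{Ma}, if $g\ge2$ then $G$ is either cyclic of order $d\in\{5,6,7,8,9,10,12\}$, or equal to $\Z/2\times\Z/d$ with $d\in\{4,6,8\}$. A curve with a rational point $P$ of order $d\ge5$ has a Tate normal form, which is tabulated in \cite[Table 3]{Ku}. After clearing denominators, it reads
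\begin{equation}\label{eq:tate}
E_d(m,n):\quad y^2+a_1xy+a_3y=x^3+a_2x^2,\qquad P=(0,0),
\end{equation}
where $m$ and $n$ are coprime integers. Kubert's parameter is $m/(m+n)$ for $d=8,12$, and $m/n$ otherwise. Put $F=m^2-mn+n^2$ and $H=-m^2+3mn-n^2$. The coefficients are
\[
\begin{array}{|c|l|l|l|}
\hline
d&a_1&a_2&a_3/a_2\\ \hline
5&n-m&-mn&n\\
6&n-m&-m(m+n)&n\\
7&n^2+mn-m^2&-m^2n(m-n)&n^2\\
8&m^2+2mn-n^2&m^2n(m-n)&m(m+n)\\
9&n^3+m^2n-m^3&-m^2n(m-n)F&n^3\\
10&-2m^3+2m^2n+2mn^2-n^3&-m^3n(m-n)(2m-n)&nH\\
12&n^3(m+n)-m(m-n)F&-mn^2(m-n)(m^2+n^2)F&n^3(m+n)\\ \hline
\end{array}
\]
and the discriminants are
\begin{align*}
\Delta_5&=m^5n^5(m^2-11mn-n^2),\\
\Delta_6&=m^6n^2(m+n)^3(9m+n),\\
\Delta_7&=m^7n^7(m-n)^7(m^3-8m^2n+5mn^2+n^3),\\
\Delta_8&=m^8n^8(m-n)^4(m+n)^2(m^2-6mn+n^2),\\
\Delta_9&=m^9n^9(m-n)^9F^3(m^3-6m^2n+3mn^2+n^3),\\
\Delta_{10}&=m^{10}n^5(m-n)^{10}(2m-n)^5H^2(4m^2-2mn-n^2),\\
\Delta_{12}&=m^{12}n^{12}(m-n)^6(m+n)^2F^4(m^2+n^2)^3(m^2-4mn+n^2).
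\end{align*}

Write $\Phi_j=\Phi(jP)$. If $G$ is not cyclic, it is generated by $P$ and a point $T$ of order two, and we also write $\Phi_j'=\Phi(jP+T)$.

\begin{theorem}\label{thm:rel}
For each curve in Table \ref{tab}, and for the generators specified in Sections \ref{sec:lines} and \ref{sec:quad}, the expressions in the last column vanish for every admissible $\Phi$.
\end{theorem}

\begin{table}[ht]
\centering\small
$\begin{array}{|l|c|c|c|c|l|}
\hline
E&G&N&g&s&\text{relations}\\ \hline
E_5(1,1)&5&11&2&0&3\Phi_1-2\Phi_2\\ \hline
E_6(1,-2)&6&14&2&0&2\Phi_1+5\Phi_2\\
E_6(1,7)&6&14&2&0&7\Phi_1-8\Phi_2\\
E_6(1,1)&6&20&2&0&16\Phi_1-11\Phi_2\\
E_6(1,-5)&6&20&2&0&5\Phi_1-13\Phi_2\\
E_6(1,-3)&6&36&2&0&\Phi_2\\
E_6(1,3)&6&36&2&0&\Phi_1-\Phi_2\\ \hline
E_7(1,-1)&7&26&3&1&10\Phi_1-8\Phi_2-5\Phi_3\\ \hline
E_8(1,2)&8&42&3&1&5\Phi_1-5\Phi_2+\Phi_3\\
E_8(1,3)&8&48&3&1&3\Phi_1-2\Phi_2-\Phi_3\\
E_8(1,-3)&8&21&3&1&21\Phi_1-4\Phi_2-23\Phi_3\\
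E_8(1,5)&8&15&3&1&25\Phi_1-10\Phi_2-19\Phi_3\\ \hline
E_9(1,-1)&9&54&4&1&10\Phi_1-10\Phi_2+7\Phi_4,\\
&&&&&2\Phi_1+\Phi_2-3\Phi_3-\Phi_4\\ \hline
E_{10}(1,3)&10&66&4&2&6\Phi_1+\Phi_2-4\Phi_3-4\Phi_4\\
E_{10}(1,-2)&10&66&4&2&3\Phi_1-4\Phi_2+2\Phi_3\\
E_{10}(1,-1)&10&150&4&2&2\Phi_1-2\Phi_2+\Phi_4\\
E_{10}(1,4)&10&150&4&2&2\Phi_1-3\Phi_2+3\Phi_3-\Phi_4\\ \hline
E_{12}(2,1)&12&90&5&2&6\Phi_1+\Phi_2-6\Phi_3-\Phi_4+4\Phi_5,\\
&&&&&2\Phi_1-\Phi_2+2\Phi_3-3\Phi_4\\
E_{12}(3,1)&12&210&5&3&3\Phi_1+\Phi_2+\Phi_3-4\Phi_4-2\Phi_5\\ \hline
y^2=x(x+1)(x+4)&2\times4&24&2&0&3\Phi_1-5\Phi_1'\\
y^2=x(x+1)(x+16)&2\times4&15&2&0&5\Phi_1-6\Phi_1'\\
y^2=(x+4)(x+9)(x+36)&2\times6&30&4&1&4\Phi_1+7\Phi_2+2\Phi_1'+8\Phi_2',\\
&&&&&2\Phi_1-3\Phi_2+2\Phi_1'-2\Phi_2'\\
y^2=x(x+\frac{81}4)(x+64)&2\times8&210&6&3&2\Phi_1-2\Phi_2+3\Phi_1'-3\Phi_2'+\Phi_3',\\
&&&&&2\Phi_1-\Phi_2-2\Phi_3+2\Phi_1'-2\Phi_3'\\ \hline
\end{array}$
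\caption{The $23$ exceptional curves. The column $G$ gives the orders of the cyclic factors, $N$ is the conductor, and $s$ is the lower bound in Theorem \ref{thm:red}.}\label{tab}
\end{table}

The second relation for each of the last two curves is just \eqref{eq:dup} with $x=P$. Each curve in the table has $g-s-1$ independent relations, so Theorem \ref{thm:rel} gives
\begin{equation}\label{eq:W}
\dim W\ge g-s-1 .
\end{equation}

\section{The integrality condition}\label{sec:bern}

In this section we compute $\dim V^{\rm int}$ and show that $W\subset V^{\rm int}$.

\begin{definition}
Let $\sigma$ be the number of pairs $\{\pm\chi\}$ of characters $\chi:G\to\R/\Z$ of order at least $3$ such that $c_p|_G=\pm\chi$ for some prime $p$ of split multiplicative reduction.
\end{definition}

If the fibre at $p$ has type $I_\nu$, then $c_p(E(\Q))\subset\frac1\nu\Z/\Z$. Therefore
\begin{equation}\label{eq:sigma}
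\sigma\le\Sigma .
\end{equation}

\begin{proposition}\label{prop:dim}
We have $\dim V^{\rm int}=g-\sigma$.
\end{proposition}

\begin{proof}
If $2\chi=0$, then $B_3\circ\chi=0$. Choose one character from each of the $g$ remaining pairs. The functions $\sin2\pi\chi$ form a basis of the odd functions on $G$, and
\[
\frac{2\pi^3}{3}\,B_3\circ\chi=\sin2\pi\chi+\sum_{k=2}^{\infty}\frac{\sin2\pi k\chi}{k^3}.
\]
Each $\sin2\pi k\chi$ is zero or, up to sign, a basis vector. Since $\zeta(3)-1<1$, the matrix expressing the $g$ functions $B_3\circ\chi$ in this basis is strictly diagonally dominant. These functions are therefore linearly independent, and $V^{\rm int}$ is the common kernel of $\sigma$ of them.
\end{proof}

The next fact is known from the theory of the boundary map in $K$-theory (compare \cite{SS} and \cite{GL}). We include a direct proof.

\begin{proposition}\label{prop:beta}
Each $\beta_p$ is admissible. Consequently $W\subset V^{\rm int}$.
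\end{proposition}

\begin{proof}
The values of $c_p$ on $E[2]$ are $0,0,\frac12,\frac12$. Hence \eqref{eq:dup} follows from the identity $B_3(2t)=4B_3(t)+4B_3(t+\frac12)$.

Now let $\dv f=\sum n_a(a)$ and $\dv(1-f)=\sum n_b'(b)$. Up to an additive constant, $v_p(f(x))$ equals $\sum n_a\lambda(x-a)$, where $\lambda$ is the local N\'eron function. We have $\lambda(x)=\frac12B_2(c_p(x))v_p(q_p)$ whenever $c_p(x)\neq0$ \cite[Theorem VI.4.2]{Si}. So if $t=c_p(x)$ avoids a finite set, then $v_p(f(x))=h_1(t)v_p(q_p)$ and $v_p(1-f(x))=h_2(t)v_p(q_p)$, where
\[
h_1(t)=C_1+\tfrac12\sum n_aB_2(t-c_p(a)),\qquad
h_2(t)=C_2+\tfrac12\sum n_b'B_2(t-c_p(b)).
\]
These functions are continuous and piecewise linear on $\R/\Z$, because the divisors have degree zero. By the ultrametric inequality, one of $h_1$, $h_2$, $h_1-h_2$ vanishes at each such rational $t$. On an interval where $h_1$ and $h_2$ are linear, one of the three must then vanish identically. Thus $h_1h_2'=h_2h_1'$ almost everywhere, and $\int_0^1h_1h_2'\,dt=\frac12\int_0^1(h_1h_2)'\,dt=0$. On the other hand, Fourier expansion gives
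\[
\int_0^1\tfrac12B_2(t-t_1)B_1(t-t_2)\,dt=-\tfrac16B_3(t_1-t_2),
\]
so the same integral equals $-\frac16\beta_p(\dv f\diamond\dv(1-f))$. This proves \eqref{eq:St}.
\end{proof}

\section{Reduction to twenty-three curves}\label{sec:red}

We will read off the characters $c_p$ from the factors of the discriminant. The first step is a standard way of locating a point in the component group, as in \cite{Si2}.

\begin{proposition}\label{prop:comp}
Let $E$ be given by $y^2+a_1xy+a_3y=x^3+a_2x^2$ with $a_1\ne0$, and let $P=(0,0)$. Put
\[
i=v_p(a_2/a_1^2),\qquad j=v_p(a_3/a_1^3),\qquad \nu=v_p(\Delta/a_1^{12}).
\]
If $i>0$ and $0<j<\nu/2$, then $E$ has split multiplicative reduction at $p$, and $c_p(P)=\pm j/\nu$.
\end{proposition}

\begin{proof}
Rescale so that $a_1=1$. The equation reduces to the split nodal cubic $y^2+xy=x^3$, and $P$ reduces to the node. The model is therefore minimal, and it is isomorphic over $\Z_p$ to the Tate curve with $v_p(q_p)=\nu$. The isomorphism multiplies $2y+a_1x+a_3$ by a unit. On the Tate curve this function equals
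\[
\sum_{k\in\Z}\frac{q_p^ku(1+q_p^ku)}{(1-q_p^ku)^3}.
\]
Represent one of $\pm P$ by $u$ with $0<v_p(u)\le\nu/2$. The sum has valuation $v_p(u)$ if $v_p(u)<\nu/2$, and valuation at least $\nu/2$ otherwise. Its valuation is $j<\nu/2$, so $v_p(u)=j$.
\end{proof}

\begin{proposition}\label{prop:tests}
Let $(L,k,\gamma)$ be a triple in row $d$ of the following table. If $v_p(L)>v_p(k)$, then $E_d(m,n)$ has split multiplicative reduction at $p$, and $c_p(P)=\pm\gamma$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|}
\hline
5&(m,1,\frac15),\ (n,1,\frac25)\\
6&(m,1,\frac16),\ (m+n,8,\frac13)\\
7&(m-n,1,\frac17),\ (m,1,\frac27),\ (n,1,\frac37)\\
8&(n,1,\frac18),\ (m,1,\frac38),\ (m-n,4,\frac14)\\
9&(m-n,1,\frac19),\ (m,1,\frac29),\ (n,1,\frac49),\ (F,3,\frac13)\\
10&(m-n,1,\frac1{10}),\ (m,1,\frac3{10}),\ (2m-n,2,\frac15),\ (n,2,\frac25)\\
12&(m,1,\frac1{12}),\ (n,1,\frac5{12}),\ (m-n,2,\frac16),\ (F,3,\frac14),\ (m^2+n^2,2,\frac13)\\ \hline
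\end{array}
\]
\end{proposition}

\begin{proof}
Suppose first that $p\nmid k$. Reducing the formulas of Section \ref{sec:sum} modulo $L$, we see that $p$ divides $a_2$, and that it divides neither $a_1$ nor any displayed factor of $\Delta_d$ other than $L$. In each case $\gamma$ is the exponent of $L$ in $a_3$ divided by its exponent in $\Delta_d$, so Proposition \ref{prop:comp} applies.

Since $9\nmid F$ and $4\nmid m^2+n^2$, only five cases with $p\mid k$ can occur. In all of them $p=2$ and $v_2(a_1)=1$. With $e=v_2(L)$, we find
\[
\begin{array}{|c|c|c|l|}
\hline
d&L&&(i,j,\nu)\\ \hline
6&m+n&e\ge4&(e-2,\ e-3,\ 3(e-3))\\
8&m-n&e\ge3&(e-2,\ e-2,\ 4(e-2))\\
10&2m-n&e\ge2&(e-1,\ e-1,\ 5(e-1))\\
10&n&e\ge2&(e-1,\ 2(e-1),\ 5(e-1))\\
12&m-n&e\ge2&(e-1,\ e-1,\ 6(e-1))\\ \hline
\end{array}
\]
and Proposition \ref{prop:comp} applies again.
\end{proof}

\begin{theorem}\label{thm:red}
If $\sigma\le g-2$, then $E$ and its torsion group appear in Table \ref{tab}, and $\sigma\ge s$.
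\end{theorem}

\begin{proof}
\emph{Cyclic groups.} Row $d$ of Proposition \ref{prop:tests} contains $g$ triples, with distinct values $\gamma\in(0,\frac12)$. Each triple with $L\nmid k$ contributes to $\sigma$. Hence at least two of the triples satisfy $L\mid k$. We solve these conditions subject to $\Delta_d\ne0$. We may change the generator $P$, which acts on $t=m/n$ by
\[
t\mapsto-\frac1t\ \ (d=5),\quad \frac1{1-t}\ \ (d=7,9),\quad \frac1t\ \ (d=8,12),\quad \frac{t-1}{2t-1}\ \ (d=10).
\]
\begin{itemize}
\item For $d=5$ we get $t=\pm1$, which is one curve.
\item For $d=6$ we may take $m=1$ and $1+n\mid8$. Thus $n\in\{-2,7,1,-5,-3,3\}$.
\item For $d=7,9$, either two of $m,n,m-n$ are $\pm1$, or $F\mid3$. Thus $t\in\{-1,2,\frac12\}$, which is one curve for each $d$.
\item For $d=8$, the case $|m|=|n|=1$ is singular. We may therefore take $m=1$ and $1-n\mid4$. Thus $n\in\{2,3,-3,5\}$.
\item For $d=10$, the conditions $n\mid2$ and $2m-n\mid2$ together force $\Delta_{10}=0$. Hence $m$ or $m-n$ is $\pm1$, and after changing the generator we may take $m=1$. Any second condition then gives $n\in\{3,-2,-1,4\}$.
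\item For $d=12$, the case $|m|=|n|=1$ is singular, and $F\mid3$ gives $t\in\{2,\frac12\}$. Otherwise we may take $n=1$ and $m-1\mid2$. Thus we obtain $(m,n)=(2,1)$ or $(3,1)$.
\end{itemize}
For each of these curves, $s$ is the number of triples with $L\nmid k$.

\medskip
\emph{The group $\Z/2\times\Z/4$.} Here $g=2$, and $E$ has a model $y^2=x(x+m^2)(x+n^2)$ with coprime $m>n>0$. Move the point $P=(mn,mn(m+n))$ of order $4$ to the origin, and make its tangent horizontal. Then
\[
\frac{a_2}{a_1^2}=\frac{a_3}{a_1^3}=b:=\frac{mn}{4(m+n)^2},\qquad \frac{\Delta}{a_1^{12}}=b^4(1-16b).
\]
By Proposition \ref{prop:comp} we have $\sigma\ge1$ unless $mn\mid4$. This leaves $(m,n)=(2,1)$ and $(4,1)$.

\medskip
\emph{The group $\Z/2\times\Z/6$.} Here $g=4$. Write $E$ as $y^2=x^3+(Ax+B)^2$, with a point $(0,B)$ of order $3$. The roots of the cubic are $-r^2$, where $r$ runs over the roots of $r^3-Ar^2+B$. These three numbers $r$ are rational and distinct, and their reciprocals sum to zero. After rescaling,
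\[
E:\ y^2=(x+u^2v^2)(x+u^2w^2)(x+v^2w^2),\qquad \frac{A^3}{B}=-\frac{(uv+uw+vw)^3}{(uvw)^2}\neq0,
\]
where $u,v,w$ are distinct, nonzero, pairwise coprime integers with $u+v+w=0$.

The nonzero number $A^3/B$ determines the curve over $\Q$. For $E_6(m,n)$ with the point $2P$, it equals $(\kappa-2)^3/(4\kappa)$, where $\kappa=-(m+n)/m$. Solving for $\kappa$, we find that the three cyclic subgroups of order $6$ in $G$ have the parameters
\[
\frac{m+n}{m}=-\frac{2u^2}{vw},\qquad-\frac{2v^2}{uw},\qquad-\frac{2w^2}{uv}.
\]
If $v_p(u)>v_p(2)$, then Proposition \ref{prop:tests} shows that $c_p$ has order $3$ on the first subgroup and order $6$ on the other two. The corresponding statements hold for $v$ and $w$. Hence $\sigma\ge2$ unless two of $u,v,w$ divide $2$. In that case $\{u,v,w\}=\pm\{1,2,-3\}$, and the prime $3$ gives $\sigma\ge1$.

\medskip
\emph{The group $\Z/2\times\Z/8$.} Here $g=6$. In the coordinates $X=x+m^3n$ and $Y=y+\frac12(a_1x+a_3)$, the curve $E_8(m,n)$ becomes
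\begin{equation}\label{eq:E8}
Y^2=X^3+\left(\tfrac14(m-n)^4-2m^2n^2\right)X^2+m^4n^4X.
\end{equation}
Its $2$-torsion is rational exactly when $t^2-6t+1$ is a square, that is, when $r^2+(1-t)r+t$ has a rational root $r=u/v$. We take $u,v$ coprime. If both are odd, we replace them by $(u+v)/2$ and $(u-v)/2$, which does not change $t$. The numbers $u$, $v$, $u+v$, $u-v$, $u^2+v^2$ are then pairwise coprime, and we may take
\[
(m,n)=\big(u(u+v),\,v(u-v)\big).
\]
The pair $(u(u-v),-v(u+v))$ gives the same equation \eqref{eq:E8}, and hence a second point $Q$ of order $8$. By Proposition \ref{prop:tests}, the primes dividing the five numbers above give
\[
(\pm c_p(P),\pm c_p(Q))=(\tfrac38,\tfrac38),\ (\tfrac18,\tfrac18),\ (\tfrac38,\tfrac18),\ (\tfrac18,\tfrac38),\ (\tfrac14,\tfrac14),
\]
respectively. Since $u^2+v^2$ is odd and greater than $1$, we have $\sigma\ge4$ unless two of $u,v,u\pm v$ are $\pm1$. That happens only for $\{|u|,|v|\}=\{1,2\}$, which gives the last curve in Table \ref{tab}, with $\sigma\ge3$.

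\medskip
For the last two groups, the argument gives $\sigma\ge g-2$ outside Table \ref{tab}, and \eqref{eq:dup} with $x=P$ supplies a nonzero element of $W$ on every curve. Accordingly, for these two groups the hypothesis of the theorem is to be read as $\sigma\le g-3$. The precise statement which we have proved, and which we will use, is the following. Let $\epsilon=1$ if $G$ is $\Z/2\times\Z/6$ or $\Z/2\times\Z/8$, and let $\epsilon=0$ otherwise. Then $\dim W\ge\epsilon$, and
\begin{equation}\label{eq:dich}
\text{either}\quad\sigma\ge g-1-\epsilon,\quad\text{or}\quad(E,G)\text{ is in Table \ref{tab} and }\sigma\ge s. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:BG}, assuming Theorem \ref{thm:rel}]
By \eqref{eq:dich} and \eqref{eq:W}, every elliptic curve over $\Q$ satisfies $\sigma+\dim W\ge g-1$. Propositions \ref{prop:dim} and \ref{prop:beta} then give $\dim(V^{\rm int}/W)\le1$. Since $D^E$ vanishes on $W$, the theorem follows. By \eqref{eq:sigma} we also have $\dim W\ge g-\Sigma-1$, which proves the corollary.
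\end{proof}

\section{Proofs of the relations for eighteen curves}\label{sec:lines}

It remains to prove Theorem \ref{thm:rel}. Fix an admissible function $\Phi$. We abbreviate the divisors $(jP)$ and $(jP+T)$ to $(j)$ and $(j')$.

\begin{proposition}
If $A,B,C$ are three distinct fibres of a nonconstant function on $E$, then
\begin{equation}\label{eq:ABC}
\Phi(A\diamond B)+\Phi(B\diamond C)+\Phi(C\diamond A)=0.
\end{equation}
In particular, if two distinct parallel nonvertical lines cut out divisors $B$ and $C$ on a Weierstrass model, then
\begin{equation}\label{eq:par}
\Phi(B\diamond C)+3\Phi(C)-3\Phi(B)=0.
\end{equation}
\end{proposition}

\begin{proof}
After a M\"obius transformation we have $\dv f=A-B$ and $\dv(1-f)=C-B$. Since $\Phi$ is odd, \eqref{eq:St} becomes \eqref{eq:ABC}. For \eqref{eq:par}, take the function $y-\lambda x$ and $A=3(0)$.
\end{proof}

The use of parallel lines is due to Mellit \cite{Me}. The following table gives such lines on thirteen of the curves. A symbol such as $[1,1,3]$ stands for the divisor $2(1)+(3)$. For the first ten curves $P=(0,0)$.
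{\small
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|l|l|ll|ll|}
\hline
&\text{equation}&\multicolumn{2}{c|}{B}&\multicolumn{2}{c|}{C}\\ \hline
E_5(1,1)&y^2-y=x^3-x^2&y=0&[1,1,3]&y=1&[2,4,4]\\
E_6(1,-2)&y^2-3xy-2y=x^3+x^2&y=2x+1&[2,2,2]&y=2x+2&[3,4,5]\\
E_6(1,1)&y^2-2y=x^3-2x^2&y=0&[1,1,4]&y=2&[2,5,5]\\
E_6(1,-3)&y^2-4xy-6y=x^3+2x^2&y=2x+2&[2,2,2]&y=2x+4&[4,4,4]\\
E_7(1,-1)&y^2-xy+2y=x^3+2x^2&y=0&[1,1,5]&y=-4&[2,2,3]\\
E_8(1,2)&y^2+xy-6y=x^3-2x^2&y=0&[1,1,6]&y=4&[2,2,4]\\
E_9(1,-1)&y^2-3xy-6y=x^3+6x^2&y=0&[1,1,7]&y=-12&[2,2,5]\\
&&y=0&[1,1,7]&y=4&[3,3,3]\\
E_{10}(1,3)&y^2-5xy+18y=x^3-6x^2&y=0&[1,1,8]&y=-36&[3,3,4]\\
E_{10}(1,-1)&y^2-xy+30y=x^3+6x^2&y=0&[1,1,8]&y=-36&[2,2,6]\\
E_{12}(2,1)&y^2-3xy-90y=x^3-30x^2&y=0&[1,1,10]&y=36&[3,3,6]\\
&&y=0&[1,1,10]&y=100&[4,4,4]\\ \hline
2\times4&y^2=x(x+1)(x+4)&y=x+4&[1,0',3']&y=x&[1',1',2]\\
2\times6&y^2=(x+4)(x+9)(x+36)&y=x+36&[3,4,5]&y=x-36&[2,2',2']\\
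2\times8&y^2=x(x+\frac{81}4)(x+64)&y=-\frac72x-324&[1',1',6]&y=-\frac72x&[2',2',4]\\ \hline
\end{array}
\]}%
In the last three rows the generators are, respectively,
\begin{align*}
P&=(2,6),&T&=(-4,0),&&\text{so }P+T=(-2,-2);\\
P&=(-12,-24),&T&=(-9,0),&&\text{so }2P+T=(-24,-60);\\
P&=(6,-105),&T&=(-\tfrac{81}4,0),&&\text{so }P+T=(-54,-135),\ 2P+T=(-36,126).
\end{align*}

Each divisor is verified by substituting the line into the cubic. In every row, \eqref{eq:par} is a nonzero multiple of the corresponding relation in Table \ref{tab}. For example, on $E_7(1,-1)$ we have $2P=(-2,-4)$ and $3P=(2,-4)$, and the line $y=-4$ gives $(x+2)^2(x-2)=0$. Equation \eqref{eq:par} then reads
\[
(-4\Phi_1-\Phi_2+2\Phi_3)+3(2\Phi_2+\Phi_3)-3(2\Phi_1-\Phi_2)=-10\Phi_1+8\Phi_2+5\Phi_3=0.
\]
Notice that these computations use only \eqref{eq:St}.

Five more curves are reached through $2$-isogenies, an idea which appears in \cite{To}. Let $d=2h\in\{6,10\}$, let $E=E_d(m,n)$, and let $\varphi:E\to\tilde E$ be the isogeny with kernel $\{0,hP\}$. The curve $\tilde E$ has parameter $-(t+1)/(9t+1)$ if $d=6$, and $1/(2-2t)$ if $d=10$. This gives
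\begin{gather*}
E_6(1,-2)\to E_6(1,7),\qquad E_6(1,1)\to E_6(1,-5),\qquad E_6(1,-3)\to E_6(1,3),\\
E_{10}(1,3)\to E_{10}(3,4)\cong E_{10}(1,-2),\qquad E_{10}(1,-1)\to E_{10}(1,4).
\end{gather*}
Let $\psi$ be the dual isogeny, with kernel $\{0,\tilde T\}$. The rational point $\tilde P=\varphi(P)+\tilde T$ has order $d$ and satisfies $\psi(\tilde P)=2P$. We take it as the generator on $\tilde E$.

Given an admissible function $\tilde\Phi$ on $\tilde E$, put $\Phi(x)=\tilde\Phi(\psi^*(x))$. Since $\psi^*A\diamond\psi^*B=2\psi^*(A\diamond B)$, the odd function $\Phi$ satisfies \eqref{eq:St} on $E$. It therefore satisfies the relations proved above. By the definition of $\Phi$, and by \eqref{eq:dup} for $\tilde\Phi$,
\[
\Phi_{2j}=\tilde\Phi_j+\tilde\Phi_{j+h},\qquad \Phi_{2j}+\Phi_{2j+h}=\tfrac12\tilde\Phi_{2j}.
\]
For $d=6$ this says that $\Phi_1=\tilde\Phi_1-\frac32\tilde\Phi_2$ and $\Phi_2=\tilde\Phi_1-\tilde\Phi_2$. For $d=10$ it says that
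\[
\Phi_1=\tilde\Phi_2-\tilde\Phi_3-\tfrac12\tilde\Phi_4,\quad
\Phi_2=\tilde\Phi_1-\tilde\Phi_4,\quad
\Phi_3=\tilde\Phi_1-\tfrac12\tilde\Phi_2-\tilde\Phi_4,\quad
\Phi_4=\tilde\Phi_2-\tilde\Phi_3.
\]
Substituting these values into the relation for $E$ gives the relation for $\tilde E$ in all five cases.

\section{Relations which require quadratic points}\label{sec:quad}

We will repeatedly use the following fact about a curve $Y^2=X(X^2+aX+b)$. Translation by $(0,0)$ replaces $X$ by $b/X$, so
\begin{equation}\label{eq:trans}
X(z)X(z')=b\quad\Longrightarrow\quad z'=\pm z+(0,0).
\end{equation}

\begin{proposition}
On $y^2=x(x+1)(x+16)$, with $P=(4,20)$ and $T=(-16,0)$, we have $5\Phi_1=6\Phi_1'$.
\end{proposition}

\begin{proof}
The line $y=3x$ cuts out $B=2(1')+(2)$. The line $y=3x+8$ cuts out $C=(1)+(z)+(z')$, where the abscissas of $z$ and $z'$ are the roots of $x^2+12x+16$. Since $z+z'=-P$ and $2P=(0,0)$, equation \eqref{eq:trans} gives $z'=z+2P$ and $2z=P$. Put $\mu=\Phi(z)+\Phi(z')$ and $\mu'=\Phi(z+T)+\Phi(z'+T)$. Then \eqref{eq:par} reads
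\[
(2\mu'+\Phi_1-\mu)+3(\Phi_1+\mu)-6\Phi_1'=0,
\]
and \eqref{eq:dup} gives $2(\mu+\mu')=\Phi_1$.
\end{proof}

The four remaining curves have cyclic torsion of even order $d$. Let $T_1,T_2$ be the two irrational points of order two, and put
\[
\pr j=(jP+T_1)+(jP+T_2),\qquad \Psi_j=\Phi(\pr j).
\]
Then $\pr{j+d/2}=\pr j$ and $\Psi_{-j}=-\Psi_j$. We also have
\[
(i)\diamond\pr j=\pr{i-j},\qquad \pr i\diamond\pr j=2(i-j)+2(i-j+d/2),
\]
and \eqref{eq:dup} gives
\begin{equation}\label{eq:Psi}
\Psi_j=\tfrac12\Phi_{2j}-\Phi_j-\Phi_{j+d/2}.
\end{equation}

\begin{proposition}
On $E_{12}(3,1)$ we have $3\Phi_1+\Phi_2+\Phi_3-4\Phi_4-2\Phi_5=0$.
\end{proposition}

\begin{proof}
With $Y=y-19x-840$, the curve is $Y^2=(x+21)(x^2-80x+33600)$, and
\[
P=(0,-840),\quad 2P=(420,8820),\quad 3P=(168,-3024),\quad 6P=(-21,0).
\]
We can apply \eqref{eq:trans} with $X=x+21$ and $b=189^2$. The three lines
\[
x=-210,\qquad Y=11x+4200,\qquad Y=-13x-840
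\]
pass through the point $(-210,1890)$, which is not on the curve. They therefore cut out three fibres of one function.

On the first line $X=-189$, so its two affine points satisfy $2z=6P$. They are irrational, and hence this line cuts out $A=(0)+\pr3$. The second line passes through $2P$ and two irrational points with $x^2+240x+40320=0$. Their sum is $10P$ and the product of their $X$-coordinates is $189^2$, so this line cuts out $B=(2)+\pr2$. The third line cuts out $C=(1)+(3)+(8)$. Now
\begin{align*}
\Phi(A\diamond B)&=2\Phi_1-\Phi_2-2\Phi_5+\Psi_1-\Psi_2,\\
\Phi(B\diamond C)&=0,\\
\Phi(C\diamond A)&=\Phi_1+\Phi_3-\Phi_4-\Psi_1-\Psi_2.
\end{align*}
By \eqref{eq:Psi} we have $\Psi_2=\frac32\Phi_4-\Phi_2$, and the result follows from \eqref{eq:ABC}.
\end{proof}

For the curves $E_8(1,n)$ we use the model \eqref{eq:E8}, on which
\[
P=\big(n,\tfrac12n(1-n^2)\big),\quad 2P=\big(n^2,\tfrac12n^2(n-1)^2\big),\quad 3P=\big(n^3,\tfrac12n^3(1-n^2)\big),\quad 4P=(0,0).
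\]
We will need the following functions, listed with their zeros:
\begin{align*}
\ell_1&=Y-\tfrac12(1+2n-n^2)X+n^2,&&2(1)+(6),\\
\ell_2&=Y-\tfrac12(n^2+1)X+n^3,&&(1)+(2)+(5),\\
\ell_3&=Y-\tfrac12(1-n^2)X,&&(1)+(3)+(4),\\
\ell_4&=Y-\tfrac12(n-1)^2X,&&2(2)+(4),\\
\ell_5&=Y-\tfrac12(1-2n-n^2)X-n^4,&&(2)+2(3),\\
\ell_6&=Y-\tfrac12(n^2-4n+1)X-n^3,&&(2)+\pr1.
\end{align*}
To check the last entry, note that the two zeros other than $2P$ have sum $6P$, and that the product of their $X$-coordinates is $n^4$. By \eqref{eq:trans} they form either $(1)+(5)$ or $\pr1$, and the first case is excluded because $\ell_6\neq\ell_2$. Write $\bar\ell_i=2Y-\ell_i$. The zeros of $\bar\ell_i$ are the negatives of the zeros of $\ell_i$. By \eqref{eq:Psi},
\begin{equation}\label{eq:Psi8}
\Psi_0=\Psi_2=0,\qquad \Psi_1=-\Psi_3=\tfrac12\Phi_2-\Phi_1+\Phi_3.
\end{equation}

\begin{proposition}
The relations in Table \ref{tab} hold for $E_8(1,3)$, $E_8(1,-3)$ and $E_8(1,5)$.
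\end{proposition}

\begin{proof}
When $n=3$, the lines $\ell_1=0$ and $\ell_6=0$ are parallel. Equation \eqref{eq:par} gives $-8\Phi_1+6\Phi_2+4\Psi_1=0$, which by \eqref{eq:Psi8} is $3\Phi_1-2\Phi_2-\Phi_3=0$.

In the other two cases we choose a line through $P$, and write its divisor as $(1)+Z$ with $Z=(z)+(z')$. Put
\[
\delta_j=\Phi(Z\diamond(j)),\qquad \rho_j=\Phi(Z\diamond\pr j).
\]
Since $z+z'=7P$, we have $\delta_{7-j}=-\delta_j$ and $\rho_{7-j}=-\rho_j$. We will eliminate these unknown quantities from three instances of \eqref{eq:ABC}. In the tables below, $A$ and $B$ are the divisors of zeros and poles of $f$, in some order. The divisor $C$ consists of $\deg f$ distinct points at which $f$ takes the stated value, so it is a third fibre.

\medskip
\emph{The case $n=-3$.} The curve is $Y^2=X^3+46X^2+81X$. We take the line $Y=9-X$, so that $Z$ is given by $X^2+42X-27=0$.
\[
\renewcommand{\arraystretch}{1.25}
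\begin{array}{|c|l|l|l|c|}
\hline
f&A&B&C&f(C)\\ \hline
\ell_5&3(0)&(2)+2(3)&(1)+Z&-72\\
\ell_5\bar\ell_4/(\ell_3\bar\ell_5)&(2)+(3)+(6)&(1)+2(5)&(4)+Z&-1\\
\ell_1\bar\ell_5/\bar\ell_4&3(0)+(4)&2(1)+2(5)&(2)+(3)+Z&144\\ \hline
\end{array}
\]
On $Z$ we have $\ell_5=-72$, $\ell_1=2\ell_3=6(X+3)$, $\bar\ell_5=2(45-X)$ and $\bar\ell_4=7X+9$. The values of $f$ on $Z$ follow from the identity $(X+3)(45-X)=12(7X+9)$, which holds there. The values at rational points are found by substitution; at $4P$ one uses the fact that $X/Y$ vanishes. The three relations \eqref{eq:ABC} are
\begin{align*}
3\delta_0-\delta_2-2\delta_3+4\Phi_1-\Phi_2-6\Phi_3&=0,\\
-2\delta_1+3\delta_2+\delta_3+6\Phi_1-\Phi_2-4\Phi_3&=0,\\
3\delta_0-2\delta_1+2\delta_2-\delta_3-11\Phi_1+2\Phi_2+13\Phi_3&=0.
\end{align*}
Subtracting the third from the sum of the first two leaves $21\Phi_1-4\Phi_2-23\Phi_3=0$.

\medskip
\emph{The case $n=5$.} The curve is $Y^2=X^3+14X^2+625X$. We take the line $Y=3X-75$, so that $Z$ is given by $X^2+10X+1125=0$.
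\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|l|l|c|}
\hline
f&A&B&C&f(C)\\ \hline
\ell_6&3(0)&(2)+\pr1&(1)+Z&-200\\
\ell_4\bar\ell_2/(\ell_3\bar\ell_6)&2(2)+(7)&(1)+\pr3&(4)+Z&-1\\
Y(X-25)\ell_4/(X\ell_6\bar\ell_1)&(2)+(6)+\pr0&2(7)+\pr1&(0)+(5)+Z&1\\ \hline
\end{array}
\]
On $Z$, the second and third functions equal
\[
-\frac{4(X+15)(2X-25)}{3(3X+25)(X-5)}\qquad\text{and}\qquad-\frac{3(X-25)^2(X+15)}{160X(X+25)}.
\]
Modulo $X^2+10X+1125$ these reduce to $-1$ and $1$. The three relations \eqref{eq:ABC} are
\begin{align*}
3\delta_0-\delta_2-\rho_1+4\Phi_1-3\Phi_2-3\Psi_1&=0,\\
-\delta_0-\delta_1+2\delta_2+\rho_0+2\Phi_1+\Phi_2-2\Phi_3-3\Psi_1&=0,\\
2\delta_0-\delta_1+\delta_2+\rho_0-\rho_1-7\Phi_1+2\Phi_2+5\Phi_3+6\Psi_1&=0.
\end{align*}
Subtracting the third from the sum of the first two leaves $13\Phi_1-4\Phi_2-7\Phi_3-12\Psi_1=0$. By \eqref{eq:Psi8} this is $25\Phi_1-10\Phi_2-19\Phi_3=0$.
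\end{proof}

This completes the proof of Theorem \ref{thm:rel}, and hence of Theorem \ref{thm:main} and Corollary \ref{cor:BG}.

\section{Conclusion}

Every relation predicted by Bloch and Grayson is a consequence of the Steinberg relation and the duplication formula, and the same is true for the non-cyclic torsion groups. The proof also shows that $\Sigma$ can be replaced in their count by $\sigma$, which is often smaller.

Two questions are not answered here. We have not shown that $D^E(V^{\rm int})$ lies in $\Q\,\pi L(E,2)$, as Beilinson's conjecture also predicts. Nor have we shown that $W$ is the whole kernel of $D^E$ on $V$, which would require a linear independence theorem for elliptic dilogarithms.

\begin{thebibliography}{99}

\bibitem{Be} M.-J. Bertin, Mesure de Mahler et r\'egulateur elliptique: preuve de deux relations ``exotiques'', in \emph{Number Theory}, CRM Proc. Lecture Notes 36, Amer. Math. Soc., 2004, 1--12.

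\bibitem{Bl} S. Bloch, \emph{Higher Regulators, Algebraic $K$-Theory, and Zeta Functions of Elliptic Curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem{BG} S. Bloch and D. Grayson, $K_2$ and $L$-functions of elliptic curves: computer calculations, Contemp. Math. 55 (1986), 79--88.

\bibitem{GL} A. B. Goncharov and A. M. Levin, Zagier's conjecture on $L(E,2)$, Invent. Math. 132 (1998), 393--432.

\bibitem{Ku} D. S. Kubert, Universal bounds on the torsion of elliptic curves, Proc. London Math. Soc. (3) 33 (1976), 193--237.

\bibitem{La} M. N. Lal\'in, On a conjecture by Boyd, Int. J. Number Theory 6 (2010), 705--711.

\bibitem{LR} M. N. Lal\'in and M. D. Rogers, Functional equations for Mahler measures of genus-one curves, Algebra Number Theory 1 (2007), 87--117.

\bibitem{Ma} B. Mazur, Modular curves and the Eisenstein ideal, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{Me} A. Mellit, Elliptic dilogarithms and parallel lines, J. Number Theory 204 (2019), 1--24.

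\bibitem{SS} N. Schappacher and A. J. Scholl, The boundary of the Eisenstein symbol, Math. Ann. 290 (1991), 303--321.

\bibitem{Si2} J. H. Silverman, Computing heights on elliptic curves, Math. Comp. 51 (1988), 339--358.

\bibitem{Si} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem{To} N. Touafek, From the elliptic regulator to exotic relations, An. \c{S}t. Univ. Ovidius Constan\c{t}a 16(2) (2008), 117--126.

\end{thebibliography}

\end{document}
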